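\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{definition}{Definition}

\newcommand{\fdp}{\textnormal{FDP}}
\newcommand{\fdr}{\textnormal{FDR}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cH}{\mathcal H}
\newcommand{\F}{\mathfrak F}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ind}{\mathbf 1}

\begin{document}

\title{\bf Bounding the false discovery rate of filtered two-sided tests under unknown correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The guarantees of the Benjamini--Hochberg procedure (BH), and of its filtered version Focused BH, rest on a positive dependence condition that correlated two-sided tests need not satisfy. It is now known that for such Gaussian tests the ratio of the false discovery rate (FDR) to the nominal level $q$ is unbounded. We show that it is bounded when the non-null effects are independent, can take either sign, and have heavier tails than the noise. The bound holds in finite samples, uniformly over the correlation matrix, the number of tests, and the number and positions of the signals. It applies to BH and to Focused BH without modification. A filter that shrinks rejection sets by a factor of at most $M$ costs a factor of order $1+\log M$, which is sharp for $M\le 1/q$. Neither independence of the effects nor the presence of both signs can be dropped. For symmetric unimodal effects, which may be correlated, we also give a variant of Focused BH that controls the FDR at exactly the nominal level, for every filter and every correlation matrix.
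\end{abstract}

\section{Two-sided testing with unknown correlation}\label{sec:intro}

Large studies in genomics and imaging usually test a vector of $z$-scores against two-sided alternatives. The scores are correlated, and the correlation is often unknown. The standard analysis applies BH \cite{BH95} and then removes redundant rejections, for instance by keeping one variant per genomic region. Katsevich, Sabatti and Bogomolov \cite{KSB} designed Focused BH to account for this filtering step. Their main guarantee for dependent p-values, like that of BH, assumes positive regression dependence (PRDS) \cite{BY01}. For genome-wide association studies (GWAS) they point out that this assumption is hard to verify, and expect it to hold approximately.

For BH itself, it was long believed that two-sided Gaussian tests need no such assumption. Dobriban \cite{D26} found a counterexample. Lei \cite{L26} then showed that the FDR can be of order $q\sqrt{\log(1/q)}$, so that no bound of the form $Cq$ holds for all means and correlations. The general upper bounds are of order $q\log m$ for $m$ tests \cite{BY01} and $q\log(1/q)$ \cite{W26}. The counterexamples use signals that a common factor moves in unison. This leaves open what happens in the two-groups model \cite{E08}, where effects are drawn independently of one another and of the noise. Sun \cite{S26} analyzes such designs for weak correlation and dense signals, and lists strong correlation and sparse signals as open questions.

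We answer these questions up to a constant factor, for effects whose tails are heavier than those of the noise. Theorem~\ref{thm:main} gives $\fdr\le Cq$ for every correlation matrix and every degree of sparsity, both for BH and for Focused BH with a filter that need not be monotonic. Little randomness is required. One may start from any fixed effect sizes, randomize their signs, and add Laplace perturbations whose scale tends to zero with $q$. Theorem~\ref{thm:lower} shows that the signs are decisive. With the same effect sizes and the same correlation matrix, a common sign gives unbounded inflation and independent signs give bounded inflation.

The constant in Theorem~\ref{thm:main} is too large to be used at conventional levels, so that theorem identifies the order of the FDR only. Theorem~\ref{thm:exact} supplies a guarantee at the nominal level, for a modified procedure and symmetric unimodal effects. Section~\ref{sec:setup} describes the model, Section~\ref{sec:results} states the results, and Section~\ref{sec:discussion} discusses what remains open. The proofs are in Appendix~\ref{sec:proofs}.

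\section{Problem setup}\label{sec:setup}

\subsection{Correlated noise and random effects}\label{sec:model}

We observe
\begin{equation}\label{model}
\bm X=\bm\mu+\bm Z,\qquad \bm Z\sim N(0,\Sigma),\qquad p_j=2\bar\Phi(|X_j|),\quad j=1,\dots,m.
\end{equation}
Here $\bar\Phi$ is the standard normal survival function, $\Sigma$ is an arbitrary correlation matrix (possibly singular), and the effects $\bm\mu$ are independent of $\bm Z$. On the null set $\cH_0$ we have $\mu_j=0$. Write $m_0=|\cH_0|$ and $\pi_0=m_0/m$. The set $\cH_0$ is fixed and may be chosen with knowledge of $\Sigma$. Random null sets and random hyperparameters are covered by conditioning on them. The FDR is an expectation over both $\bm\mu$ and $\bm Z$.

Let $z_t$ denote the two-sided critical value, so that $2\bar\Phi(z_t)=t$. The next definition refers to a fixed level $q\in(0,1/2)$.

\begin{definition}
Let $\gamma\in[0,1)$ and $\delta\in(0,1/2]$. An effect $\mu$ is \textbf{$(\gamma,\delta)$-dispersed} if there is a positive, nonincreasing, locally absolutely continuous function $S$ on $[0,\infty)$ with $S(0)=1$ such that
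\begin{gather}
\P[|\mu|\ge u]\le S(u)\quad\text{and}\quad \min\{\P[\mu\ge u],\,\P[\mu\le-u]\}\ge\delta S(u)\qquad\text{for all }u\ge0,\label{signs}\\
-(\log S)'(u)\le\gamma\max(u,z_{2q})\qquad\text{for almost all }u\ge0.\label{hazard}
\end{gather}
\end{definition}

Condition \eqref{signs} says that both signs occur. The noise has hazard rate about $u$, so \eqref{hazard} says that the effect has the heavier tail. The definition is preserved by taking mixtures and by lowering $q$.

For examples, take $\mu=\varepsilon(a+\xi)$, where $a$ is any constant, $\xi$ is a perturbation, and $\varepsilon$ is an independent sign with $\P[\varepsilon=1]\in[\delta,1-\delta]$. Then \eqref{signs} holds with $S(u)=\P[|a+\xi|\ge u]$.
\begin{itemize}
\item Let $\xi$ be Laplace with scale $b$. The log-density of $|a+\xi|$ is $1/b$-Lipschitz, so its hazard rate is at most $1/b$. Thus $\gamma=1/2$ is admissible once $b\ge2/z_{2q}$, a scale that tends to zero with $q$. The same argument covers Student and logistic perturbations.
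\item Let $\xi\sim N(0,s^2)$. The density of $|a+\xi|$ is that of $|\xi|$ times an increasing function. Its hazard rate is therefore at most that of $|\xi|$, which is at most $u/s^2+0.8/s$. Any fixed $s>1$ is admissible for small $q$, and $\gamma=1/2$ is admissible for $s\ge2$ and $q\le0.05$.
\end{itemize}

\subsection{Multiple testing and filtering}

We follow \cite{KSB}. A filter $\F$ maps a set $\cR$ of hypotheses and the p-values $\bm p$ to a subset $\F(\cR,\bm p)\subseteq\cR$. Put $\cR(t)=\{j:p_j\le t\}$. Focused BH computes
\begin{equation}\label{fbh}
t^*=\max\{t\in\{0,p_1,\dots,p_m\}:\ mt\le q\,|\F(\cR(t),\bm p)|\}
\end{equation}
and reports $\cU^*=\F(\cR(t^*),\bm p)$. Its FDR is the expectation of $\fdp=|\cU^*\cap\cH_0|/|\cU^*|$, with $0/0=0$.

\begin{definition}
A filter has \textbf{redundancy at most $M$}, where $M\ge1$, if there is a fixed partition of the hypotheses into blocks such that
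\begin{equation}\label{redundancy}
\langle\cR\rangle/M\le|\F(\cR,\bm p)|\le\langle\cR\rangle\qquad\text{for all }\cR,\bm p,
\end{equation}
where $\langle\cR\rangle$ is the number of blocks that meet $\cR$.
\end{definition}

With singleton blocks, this says only that the filter keeps at least a fraction $1/M$ of its input. The trivial filter, which gives BH, has $M=1$. So does the GWAS clumping filter, which keeps one variant from each block that meets $\cR$, however large the blocks are. The outer nodes filter on a directed acyclic graph keeps the rejections that have no rejected descendant. It has redundancy at most $M$ if every node has fewer than $M$ ancestors. On a tree, $M$ is the depth.

\section{Focused BH under unknown correlation}\label{sec:results}

\subsection{FDR bounds}

Our main result is the following.

\begin{theorem}\label{thm:main}
In model \eqref{model}, let $q<1/2$ and suppose that the non-null effects are independent and $(\gamma,\delta)$-dispersed. They need not be identically distributed. For every $m$, every $\Sigma$, every $\cH_0$ and every filter of redundancy at most $M$, Focused BH at level $q$ satisfies
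\begin{equation}\label{mainbound}
\fdr\le\pi_0q\left\{2e+\frac{9}{1-\gamma}\log\Big(1+\frac{8M}{\delta}\Big)\right\}.
\end{equation}
\end{theorem}

Dividing the level by the expression in braces therefore gives FDR control, with a correction that depends on neither $m$ nor $q$. An imbalance between the two signs enters only through $\log(1/\delta)$.

\begin{corollary}\label{cor:twogroups}
Let the effects be i.i.d., each equal to zero with some probability and otherwise drawn from a $(1/2,1/2)$-dispersed law. Then BH, and Focused BH with the clumping filter, have $\fdr\le57q$ for every $m$, $\Sigma$ and null probability. For $q\le0.05$ this includes every symmetric mixture of normal laws with standard deviations at least $2$.
\end{corollary}

The corollary follows by conditioning on $\cH_0$.

The proof of Theorem~\ref{thm:main} does not try to recover PRDS. Once the noise is fixed, the expected number of detected signals is within a factor $1/\delta$ of a quantity that depends on the noise only through $|Z_1|,\dots,|Z_m|$. We use this quantity as the intensity of an auxiliary Poisson process of thresholds. The event that the process has no point above a given level is a symmetric box in the noise, to which Anderson's inequality \cite{A55} applies. Condition \eqref{hazard} then lets us dominate the Focused BH threshold by a mixture of these Poisson thresholds.

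The next theorem shows which features of \eqref{mainbound} are necessary.

\begin{theorem}\label{thm:lower}
\begin{itemize}
\item[(i)] There is $c>0$ such that, for all small $q$, some model \eqref{model} with i.i.d.\ positive non-null effects has the following properties. The survival function of the effects satisfies \eqref{hazard} with $\gamma=1/2$, and BH has $\fdr\ge cq\sqrt{\log(1/q)}$.
\item[(ii)] For every $q<1/2$ and every integer $1\le M\le1/q$, there are a filter of redundancy at most $M$ and a model with $\Sigma=I$ and independent $(1/2,1/2)$-dispersed effects in which Focused BH has $\fdr\ge(q/3)\log(1+M)$.
\end{itemize}
\end{theorem}

Part (i) shows that both signs must occur. It also shows that independence is needed: multiplying all its effects by one fair random sign makes each of them $(1/2,1/2)$-dispersed and leaves the FDR unchanged. Multiplying them by independent fair signs brings the FDR below $57q$. The construction in (i) adapts the one-factor examples of \cite{D26,L26}, and that in (ii) adapts an example of Su \cite{Su18}.

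\subsection{Control at the nominal level}\label{sec:exact}

To remove the constant, we change the estimate of the number of false discoveries. Put
\[
n(t)=\frac{mt}{q},\qquad G(t)=\sum_{j=1}^m\Big(\log\frac t{p_j}\Big)_+,\qquad G(0)=0.
\]
Up to a factor of two, $G$ is the soft-thresholded Fisher statistic of \cite{TFisher}. Wei \cite{W26} exploited its convexity in the $z$-scores under the global null. We use it with the signals included. For $\lambda>0$, let
\[
t_\lambda=\max\{t\in[0,1]:G(t)\ge\lambda n(t)\}.
\]
Fix in advance a probability measure $w$ on $(0,\infty)$, and for $t>0$ define
\[
E(t)=\int\frac{\ind(t\le t_\lambda)}{t_\lambda}\,w(d\lambda).
\]
\emph{Convex Focused BH} finds the largest $t\in\{p_1,\dots,p_m\}$ for which
\begin{equation}\label{cfbh}
E(t)\,|\F(\cR(t),\bm p)|\ge m/q,
\end{equation}
and reports $\F(\cR(t),\bm p)$. If there is no such $t$, it reports nothing. In other words, $mt$ in \eqref{fbh} is replaced by $m/E(t)$. The procedure uses neither $\Sigma$ nor the law of the effects.

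\begin{theorem}\label{thm:exact}
In model \eqref{model}, Convex Focused BH has $\fdr\le\pi_0q$ for every $q\in(0,1)$, every $w$ and every filter, under either of the following conditions:
\begin{itemize}
\item[(i)] $\Sigma$ is arbitrary, and the law of $\bm\mu$ is a mixture of centrally symmetric log-concave laws, possibly degenerate;
\item[(ii)] the null statistics are arbitrarily correlated, but are jointly independent of the non-null statistics.
\end{itemize}
\end{theorem}

Condition (i) involves no tail assumption and no independence between effects. It holds for all mixtures of centered Gaussian vectors. It also holds for $\bm\mu=A\bm\beta$, where $A$ is any matrix and the $\beta_j$ are independent, symmetric and unimodal, because the law of $\bm\beta$ is then a mixture of uniform laws on centered boxes. This covers the symmetric priors of \cite{St17}, and the GWAS model $\bm\mu=\Sigma\bm\beta$ in which effects spread to correlated variants.

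The parameter $\lambda$ is a guess at the amount of evidence, measured by $G$, behind each reported discovery. The next result is deterministic and shows what the guess costs.

\begin{proposition}\label{prop:power}
Suppose that Focused BH at level $q/A$, with $A\ge1$, reports $u\ge1$ discoveries. Put $\tau=qu/(Am)$ and $D=G(\tau)/u$. Assume that $D>0$ and that, for some $g<1$, we have $G(t)\le(t/\tau)^gG(\tau)$ on $[\tau,1]$. If
\begin{equation}\label{powercond}
A\int_{(0,AD]}\Big(\frac{\lambda}{AD}\Big)^{1/(1-g)}w(d\lambda)\ge1,
\end{equation}
then Convex Focused BH at level $q$ uses a threshold at least as large as that of Focused BH at level $q/A$.
\end{proposition}

If $w$ is a point mass at $\lambda\ge D$, then \eqref{powercond} holds when $A=\lambda/D$, so a correct guess loses nothing. If $w$ is log-uniform on $[1,\Lambda]$ and $2\le AD\le\Lambda$, then $A\ge2\log(\Lambda)/(1-g)$ suffices. Neither cost involves the number of tests.

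\subsection{Comparison to other guarantees}

Reshaping \cite{BY01,BR08,KSB} is valid under any dependence. It pays for a prior on the number of discoveries, which ranges up to $m$, whereas Convex Focused BH pays for a prior on the evidence per discovery. Conditional calibration \cite{FL22} gives exact control for fixed effects, but requires $\Sigma$. Shang and Guo \cite{SG26} bound the inflation of BH independently of $m$ when correlations decay along the index set. Wei's bound of order $q\log(1/q)$ \cite{W26} allows arbitrary signals. It is numerically smaller than \eqref{mainbound} at conventional levels, but its ratio to $q$ diverges. Sun's expansion \cite{S26} identifies coherent movement of the signals as a source of inflation at weak correlation. Theorems~\ref{thm:main} and \ref{thm:lower}(i) confirm this mechanism with no restriction on the correlation.

\section{Discussion}\label{sec:discussion}

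For effects with heavier tails than the noise, correlation in the noise cannot by itself inflate the FDR of BH without bound. The signs of the effects have to cooperate. The same is true after any filter of bounded redundancy. For symmetric unimodal effects, exact control is available after an arbitrary filter.

These results do not show that BH itself has $\fdr\le q$ under random effects. Under the global null that statement is the two-sided Gaussian Simes conjecture, which remains open; see \cite{Z26,W26} for partial results. We also do not know whether the tail condition \eqref{hazard} can be removed from Theorem~\ref{thm:main}. It excludes effects of one fixed size and normal effects with variance below one, although Theorem~\ref{thm:exact} covers the latter. Finally, except under Theorem~\ref{thm:exact}(ii), our guarantees average over the effects. By \cite{L26}, a bound of order $q$ for BH cannot hold for every fixed effect vector.

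\appendix

\section{Proofs of main results}\label{sec:proofs}

\subsection{Two lemmas}

The first lemma is Wei's Simes bound \cite[Section 2.1]{W26}.

\begin{lemma}\label{lem:wei}
Let $p_{(1)}\le\dots\le p_{(l)}$ be the ordered two-sided p-values of a centered Gaussian vector with unit variances and any correlation matrix. For every $\alpha>0$,
\[
\P[\,p_{(k)}\le k\alpha/l\text{ for some }k\,]\le e\alpha.
\]
\end{lemma}

The second lemma is our substitute for PRDS. It joins the monotonicity argument of Anderson and \v Sid\'ak \cite{A55,Si67}, also used in \cite{W26}, to the telescoping argument of \cite{BY01,BR08}.

\begin{lemma}\label{lem:convex}
In model \eqref{model}, suppose that the law of $\bm\mu$ is centrally symmetric and log-concave; the case $\bm\mu=0$ is allowed. Let $T:\mathbb R^m\to[0,1]$ be measurable, and suppose that $K_r=\{x:T(x)<r\}$ is convex and centrally symmetric (or empty) for every $r>0$. Then
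\[
\E\left[\frac{\ind(p_i\le T(\bm X))}{T(\bm X)}\right]\le1\qquad\text{for every }i\in\cH_0.
\]
\end{lemma}

\begin{proof}
Let $v$ be the $i$th column of $\Sigma$ and write $\bm X=Z_iv+\bm W$. Then $\bm W$ is independent of $Z_i=X_i$ and is centrally symmetric. Its law is log-concave, since products and linear images preserve log-concavity \cite{B74}. Put $f(y)=\P[\bm W\in K_r-yv]$. The function $f$ is even. It is also log-concave, because for $a\in(0,1)$ convexity gives
\[
a(K_r-yv)+(1-a)(K_r-y'v)\subseteq K_r-(ay+(1-a)y')v.
\]
So $f$ is nonincreasing in $|y|$. Writing $T=T(\bm X)$, it follows that $\P[T<r\mid p_i\le s]$ is nondecreasing in $s$.

Fix $\theta\in(0,1)$. Splitting according to the value of $T$ gives
\begin{align*}
\E\left[\frac{\ind(p_i\le T)}{T}\right]
&\le\sum_{k\ge0}\theta^{-k}\,\P[p_i\le\theta^{k-1},\ \theta^k\le T<\theta^{k-1}]\\
&\le\frac1\theta\sum_{k\ge0}\Big(\P[T<\theta^{k-1}\mid p_i\le\theta^{k-1}]-\P[T<\theta^{k}\mid p_i\le\theta^{k-1}]\Big)\\
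&\le\frac1\theta\sum_{k\ge0}\Big(\P[T<\theta^{k-1}\mid p_i\le\theta^{k-1}]-\P[T<\theta^{k}\mid p_i\le\theta^{k}]\Big)\le\frac1\theta.
\end{align*}
Now let $\theta\uparrow1$.
\end{proof}

We also need two elementary inequalities. The normal hazard rate at $z>0$ lies between $z$ and $z+1/z$, so
\begin{equation}\label{mills}
\bar\Phi(z)/\bar\Phi(z')\ge\exp\{(z'^2-z^2)/2\}\qquad\text{for }0\le z\le z'.
\end{equation}
For $\theta,x_j\in[0,1]$,
\begin{equation}\label{thin}
1-\prod_j(1-\theta x_j)\ge\theta\Big\{1-\prod_j(1-x_j)\Big\},
\end{equation}
because the left side is concave in $\theta$ and vanishes at $\theta=0$.

\subsection{Proof of the FDR bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume $m_0\ge1$. We consider thresholds $t\in I=[q/m,2q]$, on which $n(t)=mt/q\ge1$. Let $V(t)=|\cR(t)\cap\cH_0|$, and let $N(t)=\langle\cR(t)\setminus\cH_0\rangle$ be the number of blocks containing a non-null p-value at most $t$.

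\paragraph{Step 1: a pathwise bound.}
Suppose that $u=|\cU^*|\ge1$, and put $\tau=qu/m\in[q/m,q]$. By \eqref{fbh} we have $t^*\le\tau$. Hence
\begin{equation}\label{basic}
\fdp\le\frac{V(\tau)}u=\frac qm\,\frac{V(\tau)}\tau,\qquad u\le\langle\cR(\tau)\rangle\le N(\tau)+V(\tau).
\end{equation}
We claim that
\begin{equation}\label{maximal}
N(t)\le\langle\cR(t)\rangle<Mn(t)\qquad\text{for all }t>\tau.
\end{equation}
Suppose instead that $\langle\cR(t)\rangle\ge Mn(t)$, and let $t'$ be the largest p-value not exceeding $t$. Then $t'\ge t^*$ and $\cR(t')=\cR(t)$. By \eqref{redundancy}, $|\F(\cR(t'),\bm p)|\ge n(t)\ge n(t')$. The maximality of $t^*$ forces $t'=t^*$, and then $u\ge n(t)>n(\tau)=u$, a contradiction.

Let $\mathcal A$ be the event that $u\ge1$ and $V(\tau)\ge u/2$. On $\mathcal A$, with $k=V(\tau)\ge1$, the $k$th smallest null p-value is at most $\tau\le2qk/m=(2\pi_0q)k/m_0$. Lemma~\ref{lem:wei} gives $\P[\mathcal A]\le2e\pi_0q$.

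If $u\ge1$ and $\mathcal A$ fails, then \eqref{basic} gives $N(\tau)>n(\tau)/2$. Together with \eqref{maximal}, this shows that the event
\[
\mathcal B_t=\{n(t)/4<N(t)<Mn(t)\}
\]
occurs for every $t\in(\tau,2\tau]\subseteq I$. Moreover $V(\tau)/\tau\le2\int_\tau^{2\tau}V(t)t^{-2}dt$, since $V$ is nondecreasing. The count $V(t)$ is a function of $\bm Z$, so taking expectations yields
\begin{equation}\label{reduction}
\fdr\le2e\pi_0q+\frac{2q}m\sum_{i\in\cH_0}\E\int_I\frac{\ind(p_i\le t)}{t}\,\P[\mathcal B_t\mid\bm Z]\,\frac{dt}t.
\end{equation}

\paragraph{Step 2: integrating out the effects.}
Let $S_j$ be the function in \eqref{signs} and \eqref{hazard} for the effect $\mu_j$. Define
\[
x_j(t)=S_j\big((z_t-|Z_j|)_+\big),\qquad
h(t)=\frac1{n(t)}\sum_{B}\Big\{1-\prod_{j\in B\setminus\cH_0}(1-x_j(t))\Big\},
\]
where the sum is over blocks. The event $p_j\le t$ implies $|\mu_j|\ge(z_t-|Z_j|)_+$. Conversely, it occurs if this inequality holds and $\mu_jZ_j\ge0$. By \eqref{signs},
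\[
\delta x_j(t)\le\P[p_j\le t\mid\bm Z]\le x_j(t).
\]
Given $\bm Z$, the non-null p-values are independent. So $N(t)$ is conditionally a sum of independent Bernoulli variables, and by \eqref{thin} its conditional mean lies between $\delta n(t)h(t)$ and $n(t)h(t)$.

Drop the argument $t$ and put $a=\delta/(2M)$. Markov's inequality gives $\P[N>n/4\mid\bm Z]\le4h$. Since $Mn\ge1$ and $1-e^{-y}\ge y/2$ on $[0,1]$, we also have
\[
\P[N<Mn\mid\bm Z]\le e\,\E[e^{-N/(Mn)}\mid\bm Z]\le e\exp\{-(1-e^{-1/(Mn)})\delta nh\}\le e^{1-ah}.
\]
If $ah\le1$ then $e^{1-ah}\ge1$, and otherwise $4h\ge1$. In both cases
\[
\P[\mathcal B_t\mid\bm Z]\le\min(4h,1,e^{1-ah})\le e^{1-ah}\min(4h,1).
\]
Now use $\min(y,1)\le(1-e^{-y})/(1-e^{-1})$. With $c_0=e^2/(e-1)$, this gives
\begin{equation}\label{laplace}
\P[\mathcal B_t\mid\bm Z]\le c_0\,e^{-ah}(1-e^{-4h})=c_0\int_a^{a+4}h(t)\,e^{-yh(t)}\,dy.
\end{equation}

\paragraph{Step 3: $h$ dominates its own integral.}
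Let $t\le s$ lie in $I$, so that $z_{2q}\le z_s\le z_t$. By \eqref{hazard} and \eqref{mills},
\[
\log\frac{x_j(s)}{x_j(t)}\le\gamma\int_{z_s}^{z_t}\max(z-|Z_j|,z_{2q})\,dz\le\gamma\int_{z_s}^{z_t}z\,dz\le\gamma\log\frac st.
\]
Applying \eqref{thin} with $\theta=(t/s)^\gamma$ gives $h(s)\le(s/t)^{\gamma-1}h(t)$. Therefore, for every value of $\bm Z$,
\begin{equation}\label{growth}
H(t):=\int_t^{2q}h(s)\frac{ds}s\le\frac{h(t)}{1-\gamma}.
\end{equation}

\paragraph{Step 4: a Poisson threshold.}
We show that for every $\kappa>0$ and $i\in\cH_0$,
\begin{equation}\label{clock}
\E\int_I\frac{\ind(p_i\le t)}t\,h(t)\,e^{-\kappa H(t)}\,\frac{dt}t\le\frac1\kappa.
\end{equation}
Let $\bm\zeta=(\zeta_j)_{j\notin\cH_0}$ have independent coordinates in $[0,\infty]$ with $\P[\zeta_j\ge y]=S_j(y)$. Independently of $\bm Z$, draw a Poisson process of triples $(s,B,\bm\zeta)$. Its intensity is the product of the measure $\kappa\,ds/(s\,n(s))$ on $I$, the counting measure on blocks, and the law of $\bm\zeta$. This intensity is finite. Call a point \emph{active} if
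\[
|Z_j|+\zeta_j\ge z_s\qquad\text{for some }j\in B\setminus\cH_0.
\]
Let $T$ be the largest $s$ among the active points, and let $T=0$ if there is none.

First condition on $\bm Z$. The first coordinates of the active points form a Poisson process on $I$ with intensity $\kappa h(s)\,ds/s$. Hence $T$ has conditional density $\kappa h(t)e^{-\kappa H(t)}/t$ on $I$, with its remaining mass at zero. The left side of \eqref{clock} therefore equals $\kappa^{-1}\E[\ind(p_i\le T)/T]$.

Now condition on the Poisson process instead. The event $T<r$ says that $|Z_j|<z_s-\zeta_j$ for every point $(s,B,\bm\zeta)$ with $s\ge r$ and every $j\in B\setminus\cH_0$. As a set of values of $\bm Z$, this is a centered box, possibly empty or unbounded. Since $p_i=2\bar\Phi(|Z_i|)$, Lemma~\ref{lem:convex} applied to the vector $\bm Z$ gives $\E[\ind(p_i\le T)/T]\le1$. This proves \eqref{clock}.

\paragraph{Step 5: conclusion.}
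By \eqref{growth}, $e^{-yh(t)}\le e^{-y(1-\gamma)H(t)}$. Insert this in \eqref{laplace}, and apply \eqref{clock} with $\kappa=y(1-\gamma)$. Each summand in \eqref{reduction} is then at most
\[
c_0\int_a^{a+4}\frac{dy}{(1-\gamma)y}=\frac{c_0}{1-\gamma}\log\Big(1+\frac{8M}\delta\Big).
\]
There are $m_0$ summands and $2c_0<9$, which gives \eqref{mainbound}.
\end{proof}

\subsection{Proofs of the lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(i)]
Let $m$ be even, let half of the hypotheses be null, and let $Y,\eta_1,\eta_2,\dots$ be independent standard normal variables. Put $Z_j=Y/2+\sqrt3\,\eta_j/2$ for the nulls and $Z_j=-Y$ for the non-nulls. Let the non-null effects be i.i.d.\ and positive, with survival function
\[
S(u)=\min\{1,\ 8\bar\Phi(2u/3)/q\}.
\]
Its hazard rate vanishes when $2u/3<z_{q/4}$. For small $q$ we have $z_{q/4}\ge\sqrt8$, so elsewhere the hazard rate is at most $\frac23\cdot\frac98\cdot\frac{2u}3=\frac u2$. Thus \eqref{hazard} holds with $\gamma=1/2$.

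Condition on a value $Y\in[0.6z_q,z_q]$. Take $q$ so small that $2Y\ge z_{q/4}$ and $2Y-5/Y\ge\sqrt3\,Y$ throughout this range. Let $m\to\infty$, and let $N(t)$ and $V(t)$ count the non-null and null p-values at most $t$. For $z\ge z_q\ge Y$, no non-null statistic is at most $-z$. By the Glivenko--Cantelli theorem, almost surely and uniformly over $t=2\bar\Phi(z)$ with $z\in[z_q,2Y]$,
\[
\frac{N(t)}{n(t)}\longrightarrow\psi(z):=\frac{qS(z+Y)}{4\bar\Phi(z)}\le\frac{2\bar\Phi(2(z+Y)/3)}{\bar\Phi(z)}.
\]
At $z=2Y$ equality holds and $\psi(2Y)=2$. Let $\tau$ be $q/m$ times the number of BH rejections. For large $m$ it follows that $z_\tau\in[z_q,2Y]$. We also have $N(\tau)+V(\tau)=n(\tau)$ and $\fdp=V(\tau)/n(\tau)$.

For $z\in[z_q,2Y-5/Y]$ we have $2(z+Y)/3\ge z+5/(3Y)$ and $z\ge Y$. Then \eqref{mills} gives $\psi(z)\le2e^{-5/3}<1/2$. So for large $m$, if $z_\tau$ lies in this interval, then $\fdp\ge1/2$. Otherwise $z_\tau\in(2Y-5/Y,2Y]$. Each null statistic exceeds $2Y$ with conditional probability $\bar\Phi(\sqrt3\,Y)$, so in this case
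\[
\fdp\ge(1-o(1))\,\frac q4\,\frac{\bar\Phi(\sqrt3\,Y)}{\bar\Phi(2Y-5/Y)}\ge(1-o(1))\,\frac q4\,e^{Y^2/2-10},
\]
again by \eqref{mills}. The last bound is below $1/2$, because $q\le e^{-z_q^2/2}$, so it holds in both cases. Integrating over $Y$ and applying Fatou's lemma,
\[
\liminf_{m\to\infty}\fdr\ge\frac{q\,e^{-10}}{4\sqrt{2\pi}}\cdot0.4z_q.
\]
The claim follows since $z_q\sim\sqrt{2\log(1/q)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(ii)]
Take $\Sigma=I$ and $M-1$ non-nulls with independent $N(0,s^2)$ effects. These are $(1/2,1/2)$-dispersed for large $s$. Given a nonempty set $\cR$, let the filter keep the $k$ members with the largest p-values, where
\[
k=\begin{cases}\min\{|\cR|,\ \lceil n(\max_{j\in\cR}p_j)\rceil\}&\text{if }|\cR|\le M,\\[2pt] \lceil|\cR|/M\rceil&\text{if }|\cR|>M.\end{cases}
\]
This filter satisfies \eqref{redundancy} with singleton blocks.

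Let $P$ be the smallest null p-value. Suppose that all non-null p-values are below $P$, and that $\lceil n(P)\rceil=k\le M$. Then $t=P$ satisfies the inequality in \eqref{fbh}, so $t^*\ge P$. If $t^*=P$, then $\fdp=1/k$. If $t^*>P$, then $\cR(t^*)$ contains $v\ge2$ nulls. The filter keeps $\lceil(M-1+v)/M\rceil\le v$ hypotheses, all of them null, so $\fdp=1$.

Let $s\to\infty$ and then $m\to\infty$. The probability of the event just described tends to $e^{-q(k-1)}-e^{-qk}\ge qe^{-qk}\ge q/e$. For suitably large $m$ and $s$ we therefore have $\fdr\ge(q/3)\sum_{k=1}^M1/k\ge(q/3)\log(1+M)$.
\end{proof}

\subsection{Proofs for Convex Focused BH}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The function $x\mapsto-\log\{2\bar\Phi(|x|)\}$ is even and convex, because $\bar\Phi$ is decreasing and log-concave. So for each $t$, $G(t)$ is a convex function of $\bm X$ that is even in each coordinate. Since $G$ is continuous in $t$, the maximum defining $t_\lambda$ is attained, and for $0<r\le1$,
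\[
\{t_\lambda<r\}=\bigcap_{t\in[r,1]}\{G(t)<\lambda n(t)\}.
\]
This set is convex and invariant under sign changes of the coordinates. For $r>1$ it is the whole space.

Under (i), condition on the mixture component and apply Lemma~\ref{lem:convex} with $T=t_\lambda$. Under (ii), condition on the non-null statistics and apply the lemma to the vector of null statistics. In either case, integrating over $\lambda$ gives $\E[E(p_i)]\le1$ for every $i\in\cH_0$.

We finish with the self-consistency argument for e-values \cite{WR22}. The function $E$ is nonincreasing, so by \eqref{cfbh} every member $i$ of the reported set $\cU$ satisfies $E(p_i)\ge m/(q|\cU|)$. Hence
\[
\fdp\le\frac qm\sum_{i\in\cH_0}E(p_i),
\]
and taking expectations gives $\fdr\le\pi_0q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:power}]
Since $n(\tau)=u/A$, we have $G(\tau)=AD\,n(\tau)$. For $\lambda\le AD$ this gives $t_\lambda\ge\tau$, and then
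\[
\lambda n(t_\lambda)\le G(t_\lambda)\le(t_\lambda/\tau)^gAD\,n(\tau).
\]
Thus $t_\lambda\le\tau(AD/\lambda)^{1/(1-g)}$. The Focused BH threshold $t^*$ at level $q/A$ is at most $\tau$, so
\[
E(t^*)\,u\ge\frac u\tau\int_{(0,AD]}\Big(\frac\lambda{AD}\Big)^{1/(1-g)}w(d\lambda)\ge\frac mq,
\]
using $u/\tau=Am/q$ and \eqref{powercond}. Therefore $t^*$ satisfies \eqref{cfbh}.
\end{proof}

\end{document}
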